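\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Ph}{\hat P}
\newcommand{\Pt}{\tilde P}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Pc}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Prob}{\mathbf P}
\allowdisplaybreaks

\begin{document}

\title{Optimal masking: Tight minimax bounds for recursive discrete distribution estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In recursive distribution estimation, batch $t$ consists of $n_t$ unlabeled samples, each drawn from the true distribution with probability $\alpha_t$ and from the previous estimate otherwise. Kanabar and Gastpar proved minimax bounds that match when $\alpha_t$ decays slowly. They later introduced masking, in which a point mass is occasionally released in place of the estimate, and conjectured that a better lower bound would close the remaining gap.

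We close this gap. For every alphabet size $k$, every sequence $(n_t,\alpha_t)$, and both the $\ell_2^2$ and $\ell_1$ losses, we determine up to absolute constants which sequences of worst-case losses are achievable. The lower bound covers all randomized estimators. It is attained by strongly correlated masks, and by deterministic estimators if the first batch has at least three samples.

For the $\ell_2^2$ loss we also find the exact asymptotic constant in three regimes. The optimal losses are $(1-1/k)/\sum_i n_i\alpha_i^2$, then $\sqrt{k/(2(k-1)\sum_i n_i\alpha_i)}$, and, in a new regime with about $t^\beta$ heavily diluted real samples per batch and $\beta>1$, $k/(4(k-1)\log\beta\cdot t\log t)$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hen} a generative model is released, its outputs can enter the data on which its successor is trained. Kanabar and Gastpar \cite{KG1} formulated this feedback as a minimax problem. An unknown distribution $p$ on $k$ symbols is estimated in stages, and batch $t$ contains $n_t$ samples from $\alpha_tp+(1-\alpha_t)\Ph_{t-1}$, where $\Ph_{t-1}$ is the last released estimate. All batches are kept. Throughout, we write
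\[
a_i:=n_i\alpha_i,\qquad A_t:=\sum_{i=0}^t n_i\alpha_i,\qquad S_t:=\sum_{i=0}^t n_i\alpha_i^2 .
\]

If the real samples were labeled, the minimax $\ell_2^2$ loss would be of order $1/A_t$. Without labels, \cite[Theorem 2]{KG1} achieves $(1-1/k)/S_t$, provided that $a_i\le S_i$ for all $i\le t$. The lower bound \cite[Theorem 1]{KG1} is of order $1/(S_t+h_t)$ when $S_t+h_t\ge k/4$, where
\begin{equation}\label{eq:h}
h_t:=\sum_{i=1}^t a_i\,\sup_p\max_j\Prob_p\Big\{\Ph_{i-1}[j]<p[j]-\frac1{4k}\Big\}.
\end{equation}
When $\alpha_t$ decays quickly, $h_t$ can dominate, and the two bounds separate.

The term $h_t$ reflects a real effect. If $\Ph_{i-1}[j]=0$, every occurrence of $j$ in batch $i$ is real, so a bad estimate at one stage buys information for later ones. In \cite{KG2}, Kanabar and Gastpar exploit this by \emph{masking}, that is, by releasing a point mass with small probability. They obtain a loss of order $E[1/N_t]$ for a random effective sample size $N_t$, against a lower bound of order $1/E[N_t]$. They observe that this \emph{Jensen gap} disappears when $N_t$ concentrates, and conjecture that otherwise the lower bound can be raised. The best choice of masks, and hence the best achievable loss, remained undetermined.

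\subsection{Contributions}

Our main result, Theorem~\ref{thm:region}, describes all achievable sequences of worst-case losses up to absolute constants, with no assumption on $k$, $n_t$ or $\alpha_t$. It combines a lower bound in which $h_t$ is replaced by a truncated term (Theorem~\ref{thm:lb}) with a masking rule that collects the corresponding amount of information on \emph{every} sample path (Theorem~\ref{thm:ub}). Corollary~\ref{cor:jensen} confirms the conjecture of \cite{KG2}.

Theorem~\ref{thm:const} gives exact constants for the $\ell_2^2$ loss. Table~\ref{tab} shows the outcome for the polynomial schedules of \cite{KG1}. The second row contains the example left unresolved in \cite[Claim 2]{KG1}. Its order, though not its constant, is anticipated by the remark on concentration in \cite{KG2}. In the third row, the earlier lower bound is too small by a power of $t$.

\begin{table}[h]
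\centering
\caption{Optimal $\ell_2^2$ loss, in the sense of \eqref{eq:cstar}, for $a_t\asymp t^\beta$ and $\alpha_t\asymp t^{-\gamma}$}
\label{tab}
\renewcommand{\arraystretch}{2}
\begin{tabular}{|c|c|c|}
\hline
Regime & Bound in \cite{KG1} & This paper\\ \hline
$\gamma<\max\{\beta,\frac{1+\beta}2\}$ & $\Theta(1/S_t)$ if $\gamma\le\min\{1,\frac{1+\beta}2\}$ & $(1-1/k)/S_t$\\ \hline
$\beta<1$, $\gamma>\frac{1+\beta}2$ & $\Omega(t^{-(1+\beta)/2})$ & $\sqrt{\frac{k}{2(k-1)A_t}}$\\ \hline
$\beta>1$, $\gamma\ge\beta$ & $\Omega(t^{-(1+\beta)/2})$ & $\frac{k}{4(k-1)\log\beta}\cdot\frac1{t\log t}$\\ \hline
remaining boundary cases & $\Omega(t^{-(1+\beta)/2})$ & $\Theta(t^{-(1+\beta)/2})$\\ \hline
\end{tabular}
\end{table}

\subsection{Related work}

Model collapse was documented in \cite{Shumailov,Alemohammad}, and the stabilizing effect of accumulating data in \cite{Gerstgrasser}. Loops with fresh but unlabeled real data are also studied in \cite{Amin,Bakshi,Turgeman}. In particular, \cite{Turgeman} gives a sharp consistency criterion for the pooled empirical estimator of a Gaussian. We optimize over all estimators.

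The closest works are \cite{KG1,KG2}. The model, the debiased linear estimator, and the splitting of a batch's information according to whether the previous estimate was accurate come from \cite{KG1}. Masking, including the suggestion of masking only some symbols, comes from \cite{KG2}, where \cite{Amin} is credited as an inspiration.

Our lower bounds use the van Trees inequality \cite{GillLevit} restricted to an event. Weighted versions of that inequality go back to \cite{BMZ}, and a version with an event appears in \cite{Lee}. Balancing Fisher information against the loss paid to obtain it is familiar from dynamic pricing \cite{KeskinZeevi}. Our masks are chosen by Graham's list scheduling rule \cite{Graham}, with random seeds in the role of machines. The derandomization uses the standard device of summing independent symbols in a cyclic group, as in \cite{KampZuckerman}.

\subsection{When can collapse be avoided?}

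The answer depends on the mode of convergence. The worst-case expected loss can be driven to zero if and only if $\sum_i n_i\alpha_i=\infty$, which is also the condition with labels. The estimates can be made to converge almost surely if and only if $\sum_i n_i\alpha_i^2=\infty$ (Corollary~\ref{cor:consistency}). Between these thresholds, learning is possible only by continuing to release bad estimates from time to time.

\subsection{Notation}

We write $\Delta_k$ for the probability simplex, $\Pi$ for Euclidean projection onto it, $e_j$ for the point mass at $j$, and $p[j]$ for a component of $p$. Minimum and maximum are also written $\wedge$ and $\vee$. Logarithms are natural. The relation $f_t\asymp g_t$ means that $f_t/g_t$ is bounded above and away from zero for large $t$, and $f_t\sim g_t$ means that it tends to $1$.

\section{Problem Setup}

Fix $k\ge2$ and a known \emph{schedule} of integers $n_t\ge1$ and numbers $\alpha_t\in(0,1]$, with $\alpha_0=1$.

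\begin{defn}[Estimator sequence]
Let $U$ be a random seed whose law does not depend on $p$. Let $\Fc_t$ be generated by $U$ and batches $0,\dots,t$, with $\Fc_{-1}=\sigma(U)$. An estimator sequence specifies an $\Fc_t$-measurable $\Ph_t\in\Delta_k$ for each $t\ge0$. Given $\Fc_{t-1}$, batch $t$ consists of $n_t$ independent samples from
\[
Q_t:=\alpha_tp+(1-\alpha_t)\Ph_{t-1},\qquad Q_0:=p.
\]
The sequence is \emph{deterministic} if it does not use $U$.
\end{defn}

Deterministic sequences are the setting of \cite{KG1}, and randomized ones that of \cite{KG2}.

\begin{defn}[Worst-case and minimax losses]
For $\ell\in\{\ell_2^2,\ell_1\}$, the worst-case loss at stage $t$ is $R^\ell_t:=\sup_{p\in\Delta_k}E_p[\ell(\Ph_t,p)]$. The minimax loss $r^\ell_t$ is the infimum of $R_t^\ell$ over the stage-$t$ estimator, with the earlier estimators held fixed.
\end{defn}

The rates for $x$ i.i.d.\ samples are
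\[
\phi_{\ell_2^2}(x):=1\wedge\frac1x,\qquad \phi_{\ell_1}(x):=1\wedge\sqrt{\frac kx}.
\]
We omit $\ell$ from statements that hold for both losses. Each $\phi$ is nonincreasing, satisfies $\phi(cx)\ge\phi(x)/c$ for $c\ge1$, and satisfies $\phi(x)\ge1/x$ for $x\ge1$.

Since $r_t$ depends on the earlier estimators, losses at different stages can be traded against each other. We therefore ask which whole sequences $R=(R_t)_{t\ge0}$ are possible. For asymptotic statements we fix $k$ and the schedule, and for a positive sequence $f$ we put
\begin{equation}\label{eq:cstar}
c^*(f):=\inf\ \limsup_{t\to\infty}f_tR_t ,
\end{equation}
where the infimum is over all estimator sequences.

\section{Main Results}

\subsection{Bounds on the minimax loss}

\begin{defn}[Truncated error term]
For a nonnegative sequence $m=(m_i)_{i\ge0}$, let
\begin{equation}\label{eq:H}
H_t(m):=\max\Big\{x\ge0:\ \sum_{i=1}^t(m_{i-1}\wedge1)(a_i\wedge x)\ge x\Big\}.
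\end{equation}
\end{defn}

The sum is bounded and concave in $x$ and vanishes at $0$, so the inequality in \eqref{eq:H} holds exactly on $[0,H_t(m)]$. The quantity $H_t(m)$ depends only on $m_0,\dots,m_{t-1}$, is nondecreasing in $m$, and is at most $\sum_{i=1}^t(m_{i-1}\wedge1)a_i$.

\begin{theorem}[Minimax lower bound]\label{thm:lb}
Fix any estimators for the stages before $t$, and an integer $1\le d\le k/2$. Let $\Pc_d$ be the set of $p$ with $p[2l-1]+p[2l]=1/d$ and $p[2l-1]\wedge p[2l]\ge1/(4d)$ for all $l\le d$. Put
\[
\mu_i:=\sup_{p\in\Pc_d}\frac1d\sum_{l=1}^d\Prob_p\Big\{\Ph_i[2l-1]\wedge\Ph_i[2l]<\frac1{8d}\Big\}.
\]
Then
\begin{equation}\label{eq:lb}
r_t^{\ell_2^2}\ge\frac{1/320}{d+S_t+H_t(2\mu)},\qquad
r_t^{\ell_1}\ge\frac1{51}\sqrt{\frac d{d+S_t+H_t(2\mu)}}.
\end{equation}
Consequently, for either loss,
\begin{equation}\label{eq:lbR}
r_t\ge\frac1{640}\,\phi\big(S_t+H_t(128R)\big).
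\end{equation}
\end{theorem}

A union bound gives $H_t(2\mu)\le4h_t$, with $h_t$ as in \eqref{eq:h}. Taking $d=1$ and $d=\lfloor k/2\rfloor$ in \eqref{eq:lb} thus recovers both parts of \cite[Theorem 1]{KG1} up to constants.

\begin{theorem}[Upper bound]\label{thm:ub}
For every nonnegative sequence $m$, there is an estimator sequence such that, for both losses and all $t$,
\[
R_t\le4m_t+32\,\phi\big(S_t+H_t(m)\big).
\]
If $n_0\ge3$, a deterministic sequence satisfies the same bound with $(144,888)$ in place of $(4,32)$. In both cases, stage $t$ needs to know $(n_i,\alpha_i,m_i)$ only for $i\le t$.
\end{theorem}

The proofs are in Appendices \ref{app:lb} and \ref{app:ub}. Together the two theorems give the following characterization.

\begin{theorem}[Achievable losses]\label{thm:region}
Fix $k$, a schedule, and one of the two losses. Call a positive sequence $\rho$ \emph{feasible} if
\begin{equation}\label{eq:feasible}
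\rho_t\ge\phi\big(S_t+H_t(\rho)\big)\qquad\text{for all }t\ge0 .
\end{equation}
\begin{enumerate}
\item[(a)] For every estimator sequence, $640R$ is feasible.
\item[(b)] If $\rho$ is feasible, some estimator sequence has $R_t\le36\rho_t$ for all $t$. If $n_0\ge3$, some deterministic sequence has $R_t\le1032\rho_t$ for all $t$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Part (a) follows from \eqref{eq:lbR}, the inequality $R_t\ge r_t$, and the monotonicity of $H_t$. Part (b) is Theorem~\ref{thm:ub} with $m=\rho$.
\end{IEEEproof}

\subsection{The Jensen gap}

Let $(B_t)_{t\ge0}$ be a $\{0,1\}$-valued process determined by $U$. Set $w_i=1$ if $i\ge1$ and $B_{i-1}=1$, and $w_i=\alpha_i$ otherwise. With $P_i^{\rm emp}$ the empirical distribution of batch $i$, define
\begin{equation}\label{eq:linear}
N_t:=\sum_{i=0}^tw_ia_i,\qquad
\Pt_t:=\frac1{N_t}\sum_{i=0}^tw_in_i\big(P_i^{\rm emp}-(1-\alpha_i)\Ph_{i-1}\big).
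\end{equation}
The \emph{masked linear sequence} driven by $B$ releases $\Pi\Pt_t$ when $B_t=0$, and a point mass, chosen in any way, when $B_t=1$. This is the masking procedure of \cite{KG2}, applied to a projected linear estimate. The upper bound in \cite[Theorem 3]{KG2} is of order $E[1/N_t]$, provided that $\Prob\{B_i=1\}=O(E[1/N_i])$.

The conjecture in \cite{KG2} is stated informally. We prove it for a given masking process, and also in the sense that no other kind of estimator does better.

\begin{corollary}[Closing the Jensen gap]\label{cor:jensen}
Consider the $\ell_2^2$ loss.
\begin{enumerate}
\item[(a)] If $n_0\ge512$, every masked linear sequence satisfies $\frac1{66}E[1/N_t]\le r_t\le2E[1/N_t]$ for all $t$.
\item[(b)] There is an absolute constant $C$ such that, for every schedule and every estimator sequence, some process $B$ satisfies $\Prob\{B_t=1\}\le CR_t$ and, for every value of the seed, $1/N_t\le Cr_t$, for all $t$.
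\end{enumerate}
\end{corollary}

The proof is in Appendix~\ref{app:ub}.

\subsection{Exact constants}

\begin{theorem}[Exact asymptotics]\label{thm:const}
Consider the $\ell_2^2$ loss.
\begin{enumerate}
\item[(a)] If $S_t\to\infty$, and either $\sum_{i=1}^ta_i/S_{i-1}=o(S_t)$ or $\sum_i1/S_i<\infty$, then
\[c^*(S_t)=1-\frac1k.\]
\item[(b)] If $S_t+a_t=o(\sqrt{A_t})$, then
\[c^*\big(\sqrt{A_t}\big)=\sqrt{\frac k{2(k-1)}}.\]
\item[(c)] If $a_t=t^{\beta+o(1)}$ with $\beta>1$, and $S_t=o(t\log t)$, then
\[c^*(t\log t)=\frac k{4(k-1)\log\beta}.\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:const}. The lower bound in (a) comes from distributions near the uniform one. Those in (b) and (c) come from distributions near $(\frac12,\frac12,0,\dots,0)$, whose symbols are expensive to mask.

\section{Discussion}

\subsection{The error term $H_t$}

A loss of $m_{i-1}$ pays for masking batch $i$ with probability of order $m_{i-1}$. The expected number of real samples uncovered is then of order $\sum_im_{i-1}a_i$, which is what $h_t$ counts. This expectation can be dominated by large batches that are almost never masked. To reach a target of $x$ samples, a batch larger than $x$ is no more useful than a batch of size $x$. This is the truncation in \eqref{eq:H}.

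At one extreme, taking $m_i=1$ for $i<t$ and $m_t=0$ gives $H_t(m)=A_t-n_0$. The oracle-assisted rate $\phi(A_t)$ can therefore be reached at any one stage by giving up the earlier ones. This is why \eqref{eq:cstar} uses an upper limit.

\subsection{The unmasked estimator}

Taking $B\equiv0$ in \eqref{eq:linear} gives the \emph{projected linear sequence}. It coincides with the estimator of \cite{KG1} under the hypothesis $a_i\le S_i$, which \cite{KG2} remarks is dispensable. The next result removes that hypothesis at no cost. It also shows that the error term disappears for estimates that converge almost surely.

\begin{proposition}\label{prop:linear}
\begin{enumerate}
\item[(a)] For all earlier estimators, $r_t^{\ell_2^2}\le(1-1/k)/S_t$ and $r_t^{\ell_1}\le\sqrt{(k-1)/S_t}$. The worst-case losses of the projected linear sequence obey the same bounds.
\item[(b)] Suppose $S_t\to\infty$. Then the projected linear sequence converges almost surely to $p$, for every $p$. Every sequence with this property has $r_t^{\ell_2^2}\sim(1-1/k)/S_t$.
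\end{enumerate}
\end{proposition}

\begin{corollary}[Consistency]\label{cor:consistency}
Some estimator sequence has $R_t\to0$ if and only if $A_t\to\infty$. Some estimator sequence converges almost surely to $p$ for every $p$ if and only if $S_t\to\infty$.
\end{corollary}

Both are proved in Appendix~\ref{app:const}.

\subsection{Polynomial schedules}

\begin{proposition}\label{prop:poly}
Let $a_t\asymp t^\beta$ and $\alpha_t\asymp t^{-\gamma}$ with $\beta,\gamma\ge0$. Put $q=1$ for the $\ell_2^2$ loss and $q=2$ for the $\ell_1$ loss, and let
\[
u_t:=\begin{cases}(t+2)^{(\beta+1)/(q+1)},&\beta\le q,\\ (t+2)\log(t+2),&\beta>q.\end{cases}
\]
Then $0<c^*(S_t^{1/q}+u_t)<\infty$.
\end{proposition}

\begin{IEEEproof}
For fixed $k$, $\phi(x)$ is of order $x^{-1/q}$ on $x\ge1$. We first check that
\begin{equation}\label{eq:poly}
\sum_{i=1}^t\frac{a_i\wedge u_t^q}{u_{i-1}}\asymp u_t^q .
\end{equation}
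If $\beta\le q$, then $a_i=O(u_t^q)$ for $i\le t$, and the sum is of order $t^{\beta+1}/u_t\asymp u_t^q$. If $\beta>q$, split the sum at $s=u_t^{q/\beta}$. The terms $i\le s$ contribute $O(s^\beta)=O(u_t^q)$. The others contribute order $u_t^q(\log\log t-\log\log s)$, and the bracket tends to $\log(\beta/q)>0$.

Changing finitely many terms alters the sum in \eqref{eq:H} by $O(1)$. So by \eqref{eq:poly}, a large constant $C$ gives $H_t(C/u)\ge u_t^q$ for large $t$, and Theorem~\ref{thm:ub} yields $R_t=O(1/u_t)$. With $m=0$ it yields $R_t=O(S_t^{-1/q})$. Since $S_t^{1/q}/u_t$ is either bounded above or bounded away from zero, one of these choices shows $c^*<\infty$.

Likewise, there is $c>0$ such that $\limsup u_tR_t<c$ implies $H_t(128R)<u_t^q$ for large $t$. In that case \eqref{eq:lbR} gives $R_t\ge\phi(S_t+u_t^q)/640$. Hence $c^*>0$.
\end{IEEEproof}

Table~\ref{tab} follows from this proposition and Theorem~\ref{thm:const}. Note that the optimal $\ell_1$ rate is in general not the square root of the optimal $\ell_2^2$ rate. For $\beta=0$ and $\gamma=1$, the two rates are $t^{-1/3}$ and $t^{-1/2}$.

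\subsection{General schedules with small batches}

When no single batch is large, \eqref{eq:feasible} has a closed-form solution up to constants, uniformly in $k$. Let $x(A)$ solve $x=A\phi(x)$. Thus $x(A)=A\wedge\sqrt A$ for $\ell_2^2$, and $x(A)=A\wedge k^{1/3}A^{2/3}$ for $\ell_1$. Put $\rho_t:=\phi(S_t\vee x(A_t))$, that is,
\[
\rho_t^{\ell_2^2}=\min\Big\{\frac1{S_t},\frac1{\sqrt{A_t}}\Big\},\qquad
\rho_t^{\ell_1}=\min\Big\{1,\sqrt{\frac k{S_t}},\Big(\frac k{A_t}\Big)^{1/3}\Big\}.
\]

\begin{proposition}
Suppose $a_t\le x(A_{t-1})$ for all $t\ge1$. Then some estimator sequence has $R_t\le72\rho_t$ for all $t$. Conversely, if $R_i\le C\rho_i$ for all $i<t$, then $r_t\ge\rho_t/(640(1+512C))$.
\end{proposition}

\begin{IEEEproof}
We show that $2\rho$ is feasible. Write $x=x(A_t)$. If $\rho_t\ge1/2$ or $S_t\ge x/2$, then $2\rho_t\ge\phi(S_t)$. Otherwise $\rho_t=x/A_t<1/2$ and $n_0\le S_t<A_t/2$. As $\rho$ is nonincreasing,
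\[
\sum_{i=1}^t(2\rho_{i-1}\wedge1)(a_i\wedge x)\ge2\rho_t(A_t-n_0)\ge x .
\]
So $H_t(2\rho)\ge x$, as required.

For the converse, note that $A_i\le2A_{i-1}$, that $x(A)/A$ is nonincreasing, and that $x(A)/\sqrt A$ is nondecreasing. Hence
\[
\sum_{i=1}^ta_i\rho_{i-1}\le2\sum_{i=1}^ta_i\frac{x(A_i)}{A_i}\le2\int_0^{A_t}\frac{x(A)}A\,dA\le4x(A_t).
\]
Thus $H_t(128R)\le512C\,x(A_t)$, and \eqref{eq:lbR} applies.
\end{IEEEproof}

\section{Conclusion and Future Work}

Theorem~\ref{thm:region} determines the achievable $\ell_2^2$ and $\ell_1$ losses under data accumulation up to absolute constants, which we have not optimized. The exact constants in Theorem~\ref{thm:const}(b) and (c) are attained with randomization, and we have not shown that deterministic estimators attain them. Exact constants for the $\ell_1$ loss and for the last row of Table~\ref{tab} also remain open. We have not treated data replacement or watermarks.

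\appendices

\section{Proofs of the minimax lower bounds}\label{app:lb}

All lower bounds use a family $p_\theta=p^\circ+\sum_{l=1}^d\theta_lv_l\in\Delta_k$, where the components of each $v_l$ sum to zero. The $\theta_l$ are independent of each other and of $U$, with density $\delta^{-1}\cos^2(\pi\theta_l/(2\delta))$ on $[-\delta,\delta]$. We fix $\tau>0$ such that $p_\theta[j]\ge\tau$ for all $\theta$ and all $j$ in the support of some $v_l$. Probabilities and expectations include this prior.

For a fixed $l$, the conditional Fisher information of batch $i$ is
\[
J_i:=n_i\alpha_i^2\sum_{j:\,v_l[j]\ne0}\frac{v_l[j]^2}{Q_i[j]} .
\]

\begin{lemma}[van Trees inequality on an event]\label{lem:vt}
Let $G_0\supseteq\dots\supseteq G_t$ be events with $G_i\in\Fc_{i-1}$, and let $I\ge\pi^2/\delta^2+\sum_{i=0}^tE[J_i\one_{G_i}]$. Every bounded $\Fc_t$-measurable $\hat\theta$ satisfies
\[
E(\hat\theta-\theta_l)^2\ge\frac{\Prob\{G_t\}^2}{I},\qquad E|\hat\theta-\theta_l|\ge\frac{\Prob\{G_t\}^2}{2\sqrt I}.
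\]
\end{lemma}

The proof is in Appendix~\ref{app:aux}. To choose the events, define
\[
M_i^l:=\one\{\Ph_i[j]<\tau\text{ for some $j$ with }v_l[j]\ne0\},\qquad W_t^l:=\sum_{i=1}^ta_iM^l_{i-1},
\]
with $M^l_{-1}:=0$. On the support of $v_l$ we always have $Q_i[j]\ge\alpha_i\tau$, and we have $Q_i[j]\ge\tau$ if $M^l_{i-1}=0$. Therefore
\[
J_i\le\frac{\|v_l\|_2^2}{\tau}\big(n_i\alpha_i^2+a_iM^l_{i-1}\big).
\]
For $x>0$, the events $\{W_i^l\le x\}$ decrease in $i$ and belong to $\Fc_{i-1}$. Moreover, $\sum_ia_iM^l_{i-1}\one\{W_i^l\le x\}\le x$. So Lemma~\ref{lem:vt} applies with
\begin{equation}\label{eq:stopped}
G_t=\{W_t^l\le x\},\qquad I=\frac{\pi^2}{\delta^2}+\frac{\|v_l\|_2^2}\tau(S_t+x).
\end{equation}
Also, $W_t^l>x$ implies $\sum_{i=1}^tM^l_{i-1}(a_i\wedge x)\ge x$. By Markov's inequality,
\begin{equation}\label{eq:tail}
\Prob\{W_t^l>x\}\le\frac1x\sum_{i=1}^tE[M^l_{i-1}]\,(a_i\wedge x).
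\end{equation}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lb}]
Let $p^\circ$ be uniform on the first $2d$ symbols, and take $v_l=e_{2l-1}-e_{2l}$, $\delta=1/(4d)$ and $\tau=1/(8d)$. Then $p_\theta\in\Pc_d$ and $\frac1d\sum_lE[M_i^l]\le\mu_i$.

Let $y>H_t(2\mu)$, so that $\sum_{i=1}^t(2\mu_{i-1}\wedge1)(a_i\wedge y)<y$. We claim that for each $i$,
\[
\mu_{i-1}(a_i\wedge2y)\le(2\mu_{i-1}\wedge1)(a_i\wedge y).
\]
This is clear if $\mu_{i-1}\le1/2$. If $\mu_{i-1}>1/2$, the choice of $y$ forces $a_i<y$, and the claim reads $\mu_{i-1}a_i\le a_i$.

Now take $x=2y$. By \eqref{eq:tail} and the claim, the average over $l$ of $\Prob\{W_t^l\le x\}$ is at least $1/2$. Hence $\sum_l\Prob\{W_t^l\le x\}^2\ge d/4$. In \eqref{eq:stopped},
\[
I=16d(\pi^2d+S_t+2y)\le160\,d\,(d+S_t+y).
\]
Given any $\Ph_t$, set $\hat\theta_l=(\Ph_t[2l-1]-\Ph_t[2l])/2$. Then
\[
\|\Ph_t-p_\theta\|_2^2\ge2\sum_l(\hat\theta_l-\theta_l)^2,\qquad\|\Ph_t-p_\theta\|_1\ge2\sum_l|\hat\theta_l-\theta_l| .
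\]
By Lemma~\ref{lem:vt}, the expectations of these losses are at least $d/(2I)$ and $d/(4\sqrt I)$. Letting $y\downarrow H_t(2\mu)$ proves \eqref{eq:lb}.

It remains to deduce \eqref{eq:lbR}. For $\ell_2^2$ take $d=1$. The event defining $\mu_i$ forces a loss of at least $1/64$, so $\mu_i\le64R_i$. Together with $S_t\ge1$, this gives \eqref{eq:lbR}.

For $\ell_1$ take $d=\lfloor k/2\rfloor\ge k/3$. Each pair counted in $\mu_i$ adds at least $1/(8d)$ to the loss, so $\mu_i\le8R_i$. Finally, $d/(d+N)\ge\frac14(1\wedge k/N)$ for all $N>0$.
\end{IEEEproof}

\section{Proofs of the minimax upper bounds}\label{app:ub}

Number all samples $X_1,X_2,\dots$ in order of arrival. Let $i(s)$ be the batch containing $X_s$, and put
\[
\alpha(s):=\alpha_{i(s)},\qquad Z_s:=e_{X_s}-(1-\alpha(s))\Ph_{i(s)-1}.
\]

\begin{lemma}\label{lem:mart}
Let $w(s)\in[0,1]$ be determined by $U,X_1,\dots,X_{s-1}$. Suppose that $w(s)\le\alpha(s)$ unless $\Ph_{i(s)-1}$ is a point mass. Then the vectors $w(s)(Z_s-\alpha(s)p)$ are martingale differences whose conditional expected squared norms are at most $2w(s)\alpha(s)$. In particular, if $N=\sum_{s\le n}w(s)\alpha(s)>0$ is determined by $U$, then
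\[
E_p\Big[\Big\|\frac1N\sum_{s\le n}w(s)Z_s-p\Big\|_2^2\,\Big|\,U\Big]\le\frac2N .
\]
If $w(s)\le\alpha(s)$ for all $s$, the factor $2$ can be replaced by $1-1/k$.
\end{lemma}

The proof is in Appendix~\ref{app:aux}. We also use that $\Pi$ does not increase the Euclidean distance to $p$, that $\|\cdot\|_1\le\sqrt k\|\cdot\|_2$, and that both losses are at most $2$ on $\Delta_k$.

\subsection{Scheduling the masks}

We define $B_t$ as a function of a seed $\omega\in\{0,1,2\}^{\mathbb N}$, always masking on the seeds that have gained least so far. Given $B_0,\dots,B_{t-1}$, put
\[
V_t(\omega):=\sum_{i=1}^ta_iB_{i-1}(\omega),\qquad L_t:=\min_\omega V_t(\omega),\qquad K_t:=S_t\vee L_t,\qquad D_t:=\lfloor\log_3K_t\rfloor .
\]
The sequence $D_t$ is nondecreasing, so by induction $V_t$ depends only on the first $D_t$ digits of $\omega$. Among the $3^{D_t}$ words of that length, select the $\lceil(2m_t\wedge1)3^{D_t}\rceil$ words with the smallest $V_t$, breaking ties in a fixed way. Set $B_t(\omega)=1$ if $\omega$ begins with a selected word, and $B_t(\omega)=0$ otherwise. Let $\lambda_t$ be the fraction of words selected.

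\begin{lemma}\label{lem:sched}
For all $t$ and every $\omega$,
\[
\lambda_t\le2m_t+\frac3{K_t},\qquad N_t(\omega)\ge K_t\ge\frac{S_t+H_t(m)}4 .
\]
Moreover, $0\le K_t-K_{t-1}\le a_t$, where $K_{-1}:=0$.
\end{lemma}

\begin{IEEEproof}
The bound on $\lambda_t$ follows from $3^{D_t}>K_t/3$. The inequality $N_t\ge S_t\vee V_t\ge K_t$ and the bound on the increments follow from the definitions. It remains to show that $x:=H_t(m)$ is at most $3L_t$.

Let $\omega^*$ minimize $V_t$, and let $T=\{1\le i\le t:B_{i-1}(\omega^*)=1\}$. Then $\sum_{i\in T}a_i=L_t$. Consider an index $1\le i\le t$ outside $T$. Some word was not selected at stage $i-1$, so $\lambda_{i-1}\ge2m_{i-1}$. Also, every $\omega$ with $B_{i-1}(\omega)=1$ satisfies
\[
V_{i-1}(\omega)\le V_{i-1}(\omega^*)\le L_t .
\]
For a given $\omega$, apply this to the last $i\notin T$ with $B_{i-1}(\omega)=1$, if there is one. The earlier such indices have total size at most $V_{i-1}(\omega)$, so
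\[
\sum_{i\notin T}B_{i-1}(\omega)(a_i\wedge x)\le L_t+x .
\]
Averaging over uniform $\omega$ gives $2\sum_{i\notin T}m_{i-1}(a_i\wedge x)\le L_t+x$. By \eqref{eq:H},
\[
x\le\sum_{i\in T}a_i+\sum_{i\notin T}m_{i-1}(a_i\wedge x)\le L_t+\frac{L_t+x}2 ,
\]
and hence $x\le3L_t$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:ub}, randomized case]
Let $U=\omega$ be uniform, and use the masked linear sequence driven by $B$. Write $N=S_t+H_t(m)$. By Lemma~\ref{lem:sched}, masking contributes at most $2\lambda_t\le4m_t+24/N$ to either loss. By Lemma~\ref{lem:mart}, $E_p\|\Pi\Pt_t-p\|_2^2\le2/K_t\le8/N$. The expected $\ell_1$ loss of $\Pi\Pt_t$ is then at most $2\wedge\sqrt{8k/N}\le3\phi_{\ell_1}(N)$. Adding the contributions proves the bound.
\end{IEEEproof}

\subsection{Removing the randomness}

Lemma~\ref{lem:sched} holds for every $\omega$, so the digits of $\omega$ may be computed from the samples. They will be biased if $p$ is close to a point mass. In that case masking is cheap, and the two effects cancel.

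\begin{IEEEproof}[Proof of Theorem~\ref{thm:ub}, deterministic case]
\emph{Windows.} Interpolate $K_t$ linearly within batches, by setting $z(0)=0$ and
\[
z(s)-z(s-1)=\frac{K_{i(s)}-K_{i(s)-1}}{n_{i(s)}}\in[0,\alpha(s)].
\]
For $j\ge1$, let $s_j$ be the first $s$ with $z(s)\ge3^j$, if there is one. These indices are not random, and $s_1=3$ because $n_0\ge3$. Sample $s_j$ has arrived by stage $t$ if and only if $j\le D_t$. For $j\ge2$, call $(s_{j-1},s_j]$ window $j$. It satisfies
\begin{equation}\label{eq:window}
\sum_{s_{j-1}<s\le s_j}\alpha(s)\ge3^j-3^{j-1}-1\ge3^{j-1}.
\end{equation}

\emph{The estimator.} Let $Y$ be the median of $X_1,X_2,X_3$. Put $\omega_1=0$ and
\[
\omega_j:=\sum_{s_{j-1}<s\le s_j}\operatorname{sign}(X_s-Y)\ \bmod3,\qquad j\ge2 .
\]
Then $B_t(\omega)$ can be computed at stage $t$. Give sample $s$ the weight $w_{i(s)}$ used in \eqref{eq:linear}. The partial sums of $w_{i(s)}\alpha(s)$ interpolate $N_t(\omega)\ge K_t$ linearly, so they reach $3^j$ by sample $s_j$.

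For a given $j$, reduce the weight at the first crossing of $3^j$ so that the sum equals $3^j$, and set all later weights to zero. The resulting weights $w^{(j)}(s)$ satisfy the hypotheses of Lemma~\ref{lem:mart}. Thus
\[
\Pt^{(j)}:=3^{-j}\sum_{s\le s_j}w^{(j)}(s)Z_s\qquad\text{satisfies}\qquad E_p\|\Pt^{(j)}-p\|_2^2\le2\cdot3^{-j}.
\]
Release $\Ph_t=e_Y$ if $B_t(\omega)=1$, and $\Ph_t=\Pi\Pt^{(D_t)}$ otherwise. Note that $\Ph_t$ is a function of the first $s_{D_t}$ samples.

\emph{The law of the digits.} If batch $i\ge1$ meets window $j$, then sample $s_j$ had not arrived by stage $i-1$. So $D_{i-1}\le j-1$, and $Q_i$ is determined by the first $s_{j-1}$ samples. Conditionally on those samples, the samples in window $j$ are therefore independent. Let
\[
\epsilon:=\min\big\{p\{x\le Y\},\ p\{x\ge Y\},\ 1-p[Y]\big\}.
\]
The conditional law $(q_0,q_1,q_2)$ of $\operatorname{sign}(X_s-Y)$ modulo $3$ has $\max_cq_c\le1-\alpha(s)\epsilon$. For a primitive cube root of unity $\zeta$,
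\[
|q_0+q_1\zeta+q_2\zeta^2|^2=\sum_cq_c^2-\sum_{c<c'}q_cq_{c'}\le\max_cq_c\le e^{-\alpha(s)\epsilon}.
\]
Put $y_j=\exp(-3^{j-2}\epsilon)$. By \eqref{eq:window} and Fourier inversion modulo $3$, each value of $\omega_j$ has conditional probability at most
\[
\frac{1+2y_j^{3/2}}3\le\frac{1+y_j+y_j^2}3 .
\]
Suppose $\epsilon>0$. Then $1+y_j+y_j^2=(1-y_{j+1})/(1-y_j)$, and the product over $j$ telescopes. Given $X_1,X_2,X_3$, each word of length $D$ has probability at most $3^{1-D}/(1-e^{-\epsilon})\le6\cdot3^{-D}/\epsilon$. Hence
\[
\Prob_p\{B_t=1\mid X_1,X_2,X_3\}\le6\lambda_t/\epsilon .
\]

\emph{The cost of masking.} Either loss of $e_Y$ is at most $2(1-p[Y])$. This vanishes when $\epsilon=0$, because $p[Y]>0$ almost surely. When $\epsilon>0$,
\[
\frac{1-p[Y]}\epsilon\le\frac1{p\{x\le Y\}}+\frac1{p\{x\ge Y\}} .
\]
Realize $X_1,X_2,X_3$ as quantiles of three independent uniform variables, and let $\Upsilon$ be their median, which has density $6y(1-y)$. Then $p\{x\le Y\}\ge\Upsilon$ and $p\{x\ge Y\}\ge1-\Upsilon$. So the right side above has expectation at most $2E[1/\Upsilon]=6$.

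With $N=S_t+H_t(m)$, masking therefore contributes at most $72\lambda_t\le144m_t+864/N$. The unmasked estimate contributes at most $6/K_t\le24/N$ to the $\ell_2^2$ loss, and at most $2\wedge\sqrt{24k/N}\le5\phi_{\ell_1}(N)$ to the $\ell_1$ loss.
\end{IEEEproof}

\subsection{The Jensen gap}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:jensen}]
For (b), apply Lemma~\ref{lem:sched} with $m=128R$. By \eqref{eq:lbR}, $1/N_t\le1/K_t\le2560\,r_t$, and so $\lambda_t\le256R_t+7680\,r_t$.

The upper bound in (a) follows from Lemma~\ref{lem:mart}. For the lower bound we use the H\'ajek--R\'enyi--Chow inequality \cite{Chow}. It states that a square-integrable vector martingale $\Xi_i$ with $\Xi_{-1}=0$, and nondecreasing constants $N_i>0$, satisfy
\[
\Prob\Big\{\max_{i\le t}\frac{\|\Xi_i\|_2}{N_i}\ge\eta\Big\}\le\frac1{\eta^2}\sum_{i=0}^t\frac{E\|\Xi_i-\Xi_{i-1}\|_2^2}{N_i^2}.
\]
Fix $U$ and $p\in\Pc_1$, and take $\Xi_i=N_i(\Pt_i-p)$ and $\eta=1/8$. By Lemma~\ref{lem:mart}, with $N_{-1}=0$, the right side is at most
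\[
128\sum_i\frac{N_i-N_{i-1}}{N_i^2}\le\frac{256}{n_0}\le\frac12 .
\]
Use the prior from the proof of Theorem~\ref{thm:lb} with $d=1$. Outside the event above, $M_i^1\le B_i$ for all $i\le t$, and so $W^1_t\le N_t$. Apply \eqref{eq:stopped} with $U$ fixed and $x=N_t\ge S_t$. Then $I\le16\pi^2+32N_t\le33N_t$, so every stage-$t$ estimator has conditional Bayes loss at least $2\cdot\frac14/(33N_t)$. Averaging over $U$ completes the proof.
\end{IEEEproof}

\section{Proofs of the asymptotic results}\label{app:const}

\subsection{The unmasked regime}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:linear} and Theorem~\ref{thm:const}(a)]
Lemma~\ref{lem:mart} with $w(s)=\alpha(s)$ gives Proposition~\ref{prop:linear}(a), and hence the upper bound in Theorem~\ref{thm:const}(a). The martingale $S_t(\Pt_t-p)$ has increments with second moments at most $S_i-S_{i-1}$, and $\sum_i(S_i-S_{i-1})/S_i^2<\infty$. If $S_t\to\infty$, martingale convergence and Kronecker's lemma give $\Pt_t\to p$ almost surely.

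For the lower bounds, let $p^\circ$ be uniform and let $v_1,\dots,v_{k-1}$ be an orthonormal basis of the zero-sum vectors. Fix $\eta\in(0,1/2)$. Choose $\delta$ so that all $p_\theta[j]\ge(1-\eta)/k$, and take $\tau=(1-2\eta)/k$. Suppose that $W_t^l/S_t\to0$ in probability for each $l$. Apply \eqref{eq:stopped} with $x=\eta S_t$ to $\hat\theta_l=\langle\Ph_t,v_l\rangle$ and sum over $l$. This gives
\[
\liminf_tS_t\,r_t^{\ell_2^2}\ge\frac{(k-1)\tau}{1+\eta},
\]
and the right side tends to $1-1/k$ as $\eta\downarrow0$.

It remains to verify the supposition. If $\Ph_t\to p$ almost surely for every $p$, only finitely many $M_i^l$ are nonzero, so it holds. In Theorem~\ref{thm:const}(a) we may assume $R_i=O(1/S_i)$. Then $E[M_i^l]\le k^2R_i/\eta^2=O(1/S_i)$. The supposition follows from Markov's inequality under the first hypothesis, and from the Borel--Cantelli lemma under the second.
\end{IEEEproof}

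\begin{IEEEproof}[Proof of Corollary~\ref{cor:consistency}]
Since $S_t+H_t(m)\le2A_t$, \eqref{eq:lbR} shows that $R_t\to0$ requires $A_t\to\infty$. Conversely, if $A_t\to\infty$, then $\sum_i(a_i\wedge1)=\infty$. Choose $m_i\to0$ so slowly that $\sum_im_{i-1}(a_i\wedge1)=\infty$. Then $H_t(m)\to\infty$, and Theorem~\ref{thm:ub} gives $R_t\to0$.

For almost sure convergence, sufficiency is in Proposition~\ref{prop:linear}. For necessity, use the prior on $\Pc_1$. Almost sure convergence makes $\sup_tW_t^1$ almost surely finite, so some $x$ has $\Prob\{W_t^1\le x\}\ge1/2$ for all $t$. If $S_t$ were bounded, \eqref{eq:stopped} would keep the Bayes loss away from zero. This contradicts bounded convergence.
\end{IEEEproof}

\subsection{Lower bounds in Theorem~\ref{thm:const}(b) and (c)}

From now on the loss is $\ell_2^2$ and $\kappa:=k/(k-1)$. Fix $\eta\in(0,1/4)$ and put $\xi=\frac12-2\eta$. Take $d=1$, $p_\theta=(\frac12+\theta,\frac12-\theta,0,\dots,0)$ and $\delta=\tau=\eta$. Let $C_i$ be the number of $j\in\{1,2\}$ with $\Ph_i[j]<\eta$, and let $\nu_i=E[C_i]\ge E[M_i^1]$.

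The posterior mean $\bar P_t=E[p_\theta\mid\Fc_t]$ belongs to the family. Hence $\bar P_t-\Ph_t$ sums to zero and has $C_t$ components of size at least $\xi$, all positive. It follows that $C_t<k$ and, by the Cauchy--Schwarz inequality,
\[
\|\Ph_t-\bar P_t\|_2^2\ge C_t\xi^2+\frac{(C_t\xi)^2}{k-C_t}\ge\kappa\xi^2C_t .
\]
Also $J_i\le2n_i\alpha_i^2/\eta+a_iC_{i-1}/\xi$, with $C_{-1}=0$. The Bayes loss of $\Ph_t$ equals $E\|\Ph_t-\bar P_t\|_2^2+E\|\bar P_t-p_\theta\|_2^2$. Bounding the second term by Lemma~\ref{lem:vt}, with every $G_i$ the whole space, gives
\begin{equation}\label{eq:tradeoff}
R_t\ge\kappa\xi^2\nu_t+\frac2{I_t},\qquad I_t:=\frac{\pi^2}{\eta^2}+\frac{2S_t}\eta+\frac1\xi\sum_{i=1}^ta_i\nu_{i-1}.
\end{equation}

\emph{Part (b).} The hypothesis implies $A_t\to\infty$ and $A_t/A_{t-1}\to1$, so
\begin{equation}\label{eq:stolz}
\sum_{i=1}^t\frac{a_i}{\sqrt{A_{i-1}}}\sim2\sqrt{A_t}.
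\end{equation}
Suppose that $c=\limsup\sqrt{A_t}R_t$ is finite. By \eqref{eq:tradeoff}, $y=\limsup\sqrt{A_t}\,\nu_t$ is finite too. By \eqref{eq:stolz}, $\limsup I_t/\sqrt{A_t}\le2y/\xi$. Using \eqref{eq:tradeoff} along a subsequence on which $\sqrt{A_t}\,\nu_t\to y$, we find that $y>0$ and
\[
c\ge\kappa\xi^2y+\frac\xi y\ge2\sqrt{\kappa\xi^3}.
\]
Letting $\eta\downarrow0$ gives $c\ge\sqrt{\kappa/2}$.

\emph{Part (c).} Suppose that $R_t\le c/(t\log t)$ for large $t$. By \eqref{eq:tradeoff}, $\nu_t\le c/(\kappa\xi^2t\log t)$ for large $t$. Fix $\beta'>\beta$ and put $s=t^{1/\beta'}$. By \eqref{eq:tail},
\[
\Prob\{W_t^1>t\}\le\frac1t\sum_{1\le i\le s}a_i\nu_{i-1}+\sum_{s<i\le t}\nu_{i-1}\le t^{\beta/\beta'-1+o(1)}+\frac{c\log\beta'}{\kappa\xi^2}+o(1).
\]
If $c\log\beta'<\kappa\xi^2$, then $\Prob\{W_t^1\le t\}$ stays away from zero. Then \eqref{eq:stopped} gives $R_t=\Omega(1/(S_t+t))$, which is impossible because $S_t+t=o(t\log t)$. So $c\ge\kappa\xi^2/\log\beta'$. Letting $\eta\downarrow0$ and $\beta'\downarrow\beta$ gives $c\ge\kappa/(4\log\beta)$.\hfill$\blacksquare$

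\subsection{Upper bounds in Theorem~\ref{thm:const}(b) and (c)}

To obtain the exact constants we mask one symbol at a time. For $P\in\Delta_k$, let $T_jP$ be obtained by removing the mass of $j$ and spreading it equally over the other symbols. Then
\begin{equation}\label{eq:Tj}
\|T_jP-P\|_2^2=\kappa P[j]^2 .
\end{equation}
If $T_jP$ is released at stage $i-1$, each sample of batch $i$ equals $j$ with probability $\alpha_ip[j]$, whatever the past. All error terms below are uniform in $p$ and in the seed.

\emph{Part (b).} Put $\Gamma_t=\sqrt{2A_t/\kappa}$ and $\lambda_t=1\wedge k/(\kappa\Gamma_t)$. Let $\omega$ be uniform on $[0,1)$. As in Appendix~\ref{app:ub}, let $\{B_t=1\}$ be a finite union of intervals, of total length $\lambda_t$, on which the step function $V_t=\sum_{i=1}^ta_iB_{i-1}$ is smallest.

Let $V_t^j$ be the sum of $a_i$ over the batches $i\le t$ that follow a mask of symbol $j$. When $B_t=1$, mask the symbol with the smallest $V_t^j$, breaking ties by an independent, uniformly random ordering of the alphabet. By symmetry, each symbol is masked at stage $t$ with probability $\lambda_t/k$.

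Each increment goes to the smallest entries. By induction, any two values of $V_t$, and any two of the $V_t^j$ for a given seed, therefore differ by at most $\max_{i\le t}a_i=o(\Gamma_t)$. By \eqref{eq:stolz}, $E[V_t]=\sum_ia_i\lambda_{i-1}\sim k\Gamma_t$. Since $\sum_jV_t^j=V_t$, we get $v:=\min_jV_t^j\sim\Gamma_t$.

Condition on the seed. Let $F_j$ be the number of occurrences of $j$ in the batches that follow a mask of $j$, divided by $V_t^j$. The indicators being counted have nonrandom conditional laws, so they are independent. Thus the $F_j$ are independent, with means $p[j]$ and variances at most $p[j]/v$. Put $\Sigma=\sum_jF_j$. Our base estimate is $P=F/\Sigma$, or the uniform distribution if this is undefined. We release $T_jP$ when $j$ is masked, and $P$ otherwise.

Since $F-\Sigma p=\sum_j(F_j-p[j])(e_j-p)$,
\[
E\|F-\Sigma p\|_2^2\le\frac1v\sum_jp[j]\,\|e_j-p\|_2^2=\frac{1-\|p\|_2^2}v .
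\]
The variable $v\Sigma$ has mean $v$ and is a sum of independent variables in $[0,1]$. The Chernoff bound gives $\Prob\{\Sigma<1-v^{-1/3}\}\le\exp(-v^{1/3}/2)$. Therefore $E\|P-p\|_2^2\le(1-\|p\|_2^2+o(1))/\Gamma_t$, and by \eqref{eq:Tj}, $E\|T_jP-p\|_2^2=\kappa p[j]^2+o(1)$. Averaging over the seed,
\[
E_p\|\Ph_t-p\|_2^2\le\frac{1-\|p\|_2^2}{\Gamma_t}+\frac1{\kappa\Gamma_t}\sum_j\kappa p[j]^2+o\Big(\frac1{\Gamma_t}\Big)=\frac{1+o(1)}{\Gamma_t}.
\]
So $\limsup\sqrt{A_t}R_t\le\sqrt{\kappa/2}$.

\emph{Part (c).} Fix $b\in(1,\beta)$ and let $U$ be uniform on $[0,1)$. Start a \emph{round} at each stage $t_l=\lceil\exp(b^{\,l+U})\rceil$ with $l\ge l_0$. Here $l_0$ is so large that consecutive starts are always at least $k$ apart. For large $t$,
\begin{equation}\label{eq:start}
\Prob\{\text{a round starts at }t\}=\frac{\log\log t-\log\log(t-1)}{\log b}\sim\frac1{\log b\cdot t\log t}.
\end{equation}

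We keep a base estimate $P$, initially uniform, and release it outside rounds. At stage $t_l$, order the symbols as $j_1,\dots,j_k$ by decreasing value of $P$. For $h=2,\dots,k$, release $T_{j_h}P$ at stage $t_l+h-2$, and estimate $p[j_h]$ by its count in the next batch divided by $a_{t_l+h-1}$. Estimate $p[j_1]$ by one minus the sum of the other estimates. From stage $t_l+k-1$ on, the projection of this vector is the new base estimate.

Given $U$ and the past, the estimate of $p[j_h]$ for $h\ge2$ is unbiased, with variance at most $1/a_{t_l+h-1}$. So the new base estimate has expected loss at most $t_l^{-\beta+o(1)}$. It is used only up to stage $t_{l+1}+k-2\le t_l^b+k$. Hence, given $U$, the base estimate in use at stage $t$ has expected loss at most $t^{-\beta/b+o(1)}=o(1/(t\log t))$.

Let $p_{(1)}\ge\dots\ge p_{(k)}$ be the ordered components of $p$. Ordered components are Lipschitz functions of the vector. So by \eqref{eq:Tj}, releasing $T_{j_h}P$ has expected loss $\kappa p_{(h)}^2+o(1)$ given $U$. Finally,
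\[
\sum_{h\ge2}p_{(h)}^2\le p_{(1)}(1-p_{(1)})\le\frac14 .
\]
Applying \eqref{eq:start} to the stages $t-h+2$ gives $\limsup(t\log t)R_t\le\kappa/(4\log b)$. Let $b\uparrow\beta$.\hfill$\blacksquare$

\section{Proofs of Auxiliary Lemmas}\label{app:aux}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:vt}]
Fix $U$ and the samples up to stage $t$. All estimates are then fixed, so the likelihood $\prod_sQ_{i(s)}[X_s]$ is a polynomial in $\theta$. Its product $f$ with the prior density is continuously differentiable and vanishes at $\theta_l=\pm\delta$. Inside the cube, $\partial f/\partial\theta_l=\Lambda f$ with $\Lambda=\Lambda_{-1}+\sum_{i=0}^t\Lambda_i$, where
\[
\Lambda_{-1}=-\frac\pi\delta\tan\frac{\pi\theta_l}{2\delta},\qquad\Lambda_i=\sum_{s:\,i(s)=i}\frac{\alpha_iv_l[X_s]}{Q_i[X_s]} .
\]
Terms with $v_l[X_s]=0$ are read as zero.

We have $E[\Lambda_{-1}^2]=\pi^2/\delta^2$. Given $\theta$ and $\Fc_{i-1}$, the variable $\Lambda_i$ has mean zero and variance $J_i$. On $G_t$, $\Lambda$ equals $\Lambda_{-1}+\sum_{i=0}^t\one_{G_i}\Lambda_i$, whose terms are orthogonal. Hence $E[\Lambda^2\one_{G_t}]\le I$.

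Let $\psi$ be Lipschitz. Integrate by parts in $\theta_l$, sum over the sample sequences in $G_t$, and average over $U$. Together with the Cauchy--Schwarz inequality, this gives
\[
E\big[\psi'(\hat\theta-\theta_l)\one_{G_t}\big]=E\big[\psi(\hat\theta-\theta_l)\Lambda\one_{G_t}\big]\le\sqrt{I\,E\big[\psi(\hat\theta-\theta_l)^2\big]} .
\]
The choice $\psi(z)=z$ proves the first inequality. The choice $\psi(z)=(-y)\vee(z\wedge y)$ gives
\[
\Prob\{|\hat\theta-\theta_l|\ge y\}\ge\Prob\{G_t\}-y\sqrt I .
\]
Integrating over $0<y<\Prob\{G_t\}/\sqrt I$ proves the second.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:mart}]
We have $Z_s-\alpha(s)p=e_{X_s}-Q_{i(s)}$. Given the past, this vector has mean zero and expected squared norm $1-\|Q_{i(s)}\|_2^2\le1-1/k$. If $w(s)\le\alpha(s)$, multiplying by $w(s)^2$ gives at most $(1-1/k)w(s)\alpha(s)$. If $\Ph_{i(s)-1}$ is a point mass, then $1-\|Q_{i(s)}\|_2^2\le1-(1-\alpha(s))^2\le2\alpha(s)$, and $w(s)^2\le w(s)$. The bound on the weighted average follows from the orthogonality of martingale differences.
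\end{IEEEproof}

\end{document}
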